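\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\QISO}{QISO}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fix}{Fix}
\newcommand{\Cst}{\textup{C}^*}
\newcommand{\bc}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
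\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ot}{\otimes}
\newcommand{\vt}{\mathbin{\bar\otimes}}
\newcommand{\DV}{\mathfrak D_V}

\begin{document}
\title[Quantum symmetries of arbitrary twisted products]{Quantum symmetries of arbitrary twisted products of $\Cst$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhowmick, Mandal, Roy and Skalski proved that the quantum symmetry group of a twisted tensor product of filtered $\Cst$-algebras is a generalized Drinfeld double, provided that the twist comes from filtration preserving actions of compact quantum groups. We remove this hypothesis. For any twist compatible with the states, the quantum symmetry group factorizes into quantum subgroups of the two original symmetry groups, and every factorization of a second countable compact quantum group occurs. We give necessary and sufficient conditions for the outcome to be a double cross product, or a Drinfeld double, of the original groups. For crossed products by arbitrary state preserving actions of discrete groups we compute both factors and show that they are amalgamated over a classical profinite group.
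\end{abstract}

\maketitle

\section{Introduction}

Quantum symmetry groups of finite-dimensional $\Cst$-algebras were introduced by Wang \cite{Wang}, and quantum isometry groups of spectral triples by Goswami \cite{Goswami}. Banica and Skalski \cite{BS} isolated a structure behind many such constructions: an orthogonal filtration $\widetilde A=(A,\tau_A,\{A_i\})$ of a unital $\Cst$-algebra with a faithful state. There is always a universal compact quantum group $\QISO(\widetilde A)$ acting on $A$ and preserving each of the finite-dimensional spaces $A_i$ (see also \cite{TdC}).

Bhowmick, Mandal, Roy and Skalski \cite{BMRS} studied how this quantum group behaves under the twisted tensor products of Meyer, Roy and Woronowicz \cite{MRW}. They assume that the twist is built from a bicharacter and two \emph{filtration preserving} actions of compact quantum groups. Their main result \cite[Theorems 5.1 and 5.4]{BMRS} then identifies the quantum symmetry group of the filtration $\{A_iB_j\}$ with a generalized Drinfeld double of $\QISO(\widetilde A)$ and $\QISO(\widetilde B)$. The assumption excludes many natural examples, such as the $\Cst$-algebra of the Heisenberg group $\Z^2\rtimes\Z$. A dimension estimate for $\Cst(\Z_9)\rtimes\Z_3$ in \cite[Subsection 6.4]{BMRS} shows that the conclusion can fail without it, but no replacement is given. Roy \cite{RoyT} later described some of these doubles as bosonizations, again for filtration preserving twists. We know of no general result beyond that case.

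Here we allow any twist compatible with the states. Precisely, $A$ and $B$ form a nondegenerate commuting square over $\bc$ in a $\Cst$-algebra $C$, which we call a \emph{twisted product}. This covers the twisted tensor products for all state preserving actions of locally compact quantum groups. Rewriting products $ab$ in the opposite order defines a unitary $R\colon H_A\ot H_B\to H_B\ot H_A$ between tensor products of GNS spaces. Let $G_A$, $G_B$ and $Q$ be the quantum symmetry groups of $\{A_i\}$, $\{B_j\}$ and $\{A_iB_j\}$.

We first show that there are always quantum subgroups $K\subset G_A$ and $L\subset G_B$, with a common quotient $N$, such that
\begin{equation}\label{eq:intro}
 \Pol(Q)\cong\Pol(K)\ot_{\Pol(N)}\Pol(L)
\end{equation}
via multiplication (Theorem \ref{thm:fact}). This cannot be improved: every factorization $\Pol(Q)=\Pol(K)\Pol(L)$ of a second countable compact quantum group comes from a twisted product, even with $G_A=K$ and $G_B=L$ (Theorem \ref{thm:real}).

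Next we determine when no symmetry is lost. Let $\cE_A$ and $\cE_B$ be the commutants of $G_A$ on $H_A$ and of $G_B$ on $H_B$. Then $Q$ is a double cross product of $G_A$ and $G_B$ if and only if
\[
 R(\cE_A\vt\cE_B)R^*=\cE_B\vt\cE_A
\]
(Theorem \ref{thm:norm}). Theorem \ref{thm:drin} singles out the Drinfeld doubles among these. It contains the main theorem of \cite{BMRS}, and shows that the hypothesis made there is equivalent to $A_iB_j=B_jA_i$ for all $i,j$.

Finally, for the crossed product by any state preserving action of a discrete group, we construct $K$, $L$ and $N$ directly from the action and find that $N$ is a classical profinite group (Theorem \ref{thm:cross}). This answers the question in \cite[Subsection 6.1]{BMRS} of when the quantum symmetry group of a crossed product can be determined, for every action for which the filtration exists.

Section \ref{sec:prel} collects the tools, mainly Tannaka--Krein duality. Section \ref{sec:tw} introduces twisted products and proves \eqref{eq:intro}. The two criteria are established in Section \ref{sec:crit} and the realization theorem in Section \ref{sec:real}. Section \ref{sec:cross} treats crossed products and examples.

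\section{Preliminaries}\label{sec:prel}

Hilbert spaces and the $\Cst$-algebras being filtered are separable, and compact quantum groups are second countable. Inner products are linear in the second variable. We write $\odot$ for the algebraic tensor product, $\vt$ for the ultraweakly closed one, and $XY$ for the linear span of products of elements of two subspaces of an algebra.

\subsection{Compact quantum groups}

Our reference is \cite{NT}. We study a compact quantum group $G$ through its Hopf $*$-algebra $\Pol(G)$, on which the Haar state $h_G$ is faithful. Hopf $*$-subalgebras and Hopf $*$-quotients of $\Pol(G)$ are again of this form. Relations declaring given operators between finite-dimensional representations to be intertwiners generate a Hopf $*$-ideal. Representations are unitary and are often denoted by their spaces. We write $\Mor_G$, $\End_G$ and $\Fix_G$ for intertwiners, self-intertwiners and invariant vectors.

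\begin{theorem}[Woronowicz \cite{Wor}; see {\cite[Section 2.3]{NT}}]\label{thm:TK}
Let $(E_s)$ be a countable family of finite-dimensional Hilbert spaces and $\cT$ a set of linear maps between their finite tensor products. Let $\langle\cT\rangle$ be generated by $\cT$ and the identity maps under linear combinations, composition, tensor products and adjoints. Suppose that each $E_s$ has a conjugate in the completion of $\langle\cT\rangle$ under direct sums and subobjects.

Then the universal unital $*$-algebra generated by the entries of unitary matrices on the spaces $E_s$, for which all elements of $\cT$ are intertwiners, is $\Pol(G)$ for a compact quantum group $G$. Every irreducible representation of $G$ occurs in a tensor product of the $E_s$, and $\langle\cT\rangle$ consists of all intertwiners between these tensor products.
\end{theorem}

\subsection{Factorizations and Drinfeld doubles}

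\begin{definition}
A \emph{factorization} of a compact quantum group $Q$ is a pair of Hopf $*$-subalgebras $\cK=\Pol(K)$ and $\cL=\Pol(L)$ with $\Pol(Q)=\cK\cL$ (equivalently, $\Pol(Q)=\cL\cK$). It is \emph{exact} if $\cK\cap\cL=\bc1$.
\end{definition}

The next lemma is a variant of the dimension formula for factorizations of fusion categories \cite[Section 3]{Gelaki}.

\begin{lemma}\label{lem:amalg}
For a factorization with $\cN=\cK\cap\cL$, the multiplication map $\cK\ot_\cN\cL\to\Pol(Q)$ is bijective.
\end{lemma}

\begin{proof}
For finite-dimensional representations $X=(x_{ab})$ of $K$ and $Y=(y_{cd})$ of $L$, let $[X,Y]$ be the matrix on $X\ot Y$ with entries $x_{ab}\ot y_{cd}\in\cK\ot_\cN\cL$. By Frobenius reciprocity, $T\in\End_Q(X\ot Y)$ corresponds to an intertwiner $\bar X\ot X\to Y\ot\bar Y$. The range $Z$ of the latter has coefficients in $\cN$, and $T=(1\ot s)(t\ot1)$ for intertwiners $t\colon X\to X\ot Z$ and $s\colon Z\ot Y\to Y$. Since $[X\ot Z,Y]=[X,Z\ot Y]$, the operator $T$ commutes with $[X,Y]$.

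Every element of $\cK\ot_\cN\cL$ has the form $(\omega\ot\mathrm{id})[X,Y]$ for some $X$, $Y$ and a functional $\omega$. If its product is zero, then $\omega$ vanishes on $\End_Q(X\ot Y)'$ by the Peter--Weyl theorem. By the previous paragraph the element is then zero.
\end{proof}

An exact factorization is thus a \emph{double cross product} $\cK\bowtie\cL$ \cite[Theorem 7.2.3]{Majid}. In this case the representations $X\ot Y$, with $X$ and $Y$ running through the irreducible representations of $K$ and $L$, have linearly independent coefficients. Hence, for arbitrary representations of $K$ and $L$,
\begin{equation}\label{eq:end}
 \End_Q(X\ot Y)=\End_K(X)\vt\End_L(Y),\qquad \End_Q(Y\ot X)=\End_L(Y)\vt\End_K(X).
\end{equation}

Let $V$ be a unitary bicharacter of $\hat K$ and $\hat L$. Evaluating $V$ in representations $X$ of $K$ and $Y$ of $L$ and composing with the flip gives unitaries $c_{X,Y}\colon X\ot Y\to Y\ot X$. This identifies bicharacters with families of unitaries that are natural in $X$ and $Y$ and satisfy
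\begin{equation}\label{eq:hex}
 c_{X\ot X',Y}=(c_{X,Y}\ot1)(1\ot c_{X',Y}),\qquad c_{X,Y\ot Y'}=(1\ot c_{X,Y'})(c_{X,Y}\ot1).
\end{equation}
The \emph{generalized Drinfeld double} $\DV$ \cite{BV,RoyD} has an exact factorization into $\Pol(K)$ and $\Pol(L)$. Its defining commutation relation says that all $c_{X,Y}$ are intertwiners.

\subsection{Orthogonal filtrations}

An \emph{orthogonal filtration} $\widetilde A$ consists of a unital $\Cst$-algebra $A$, a faithful state $\tau_A$, and countably many finite-dimensional subspaces $A_i$ with dense span. They are required to be mutually orthogonal in the GNS space $H_A\supset A$, and $A_0=\bc1$. The quantum group $G_A=\QISO(\widetilde A)$ is universal among compact quantum groups $G$ with an action $\alpha$ on $A$ such that $\alpha(A_i)\subset A_i\odot\mathrm C(G)$ for all $i$. Any such action preserves $\tau_A$ and restricts to a unitary representation on each $A_i$ \cite{BS,TdC}.

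Let $p_i$ be the projection of $H_A$ onto $A_i$. Let $\cT_A$ consist of the unit map $\bc\to A_0$ and the maps $m_{ij}^k\colon A_i\ot A_j\to A_k$, $a\ot a'\mapsto p_k(aa')$. We need the following Tannakian form of the construction in \cite{BS,TdC}.

\begin{lemma}\label{lem:pres}
The set $\cT_A$ satisfies the hypothesis of Theorem \ref{thm:TK}, and the resulting quantum group is $G_A$. Its action is $\alpha_A(a)=U(a\ot1)U^*$, where $U$ is the representation on $H_A=\bigoplus A_i$.
\end{lemma}

\begin{proof}
Fix $X=A_j$. By faithfulness and density there is a finite sum $F$ of spaces $A_i$ such that the forms $e(a\ot x)=\tau_A(ax)$ on $F\ot X$ and $f(x\ot a)=\tau_A(xa)$ on $X\ot F$ are nondegenerate in $x$. Both are morphisms of our category. The morphism $z=(e\ot1)(1\ot f^*)\colon F\to F$ is a surjection onto the dual space of $X$ followed by an injection. So its range $\bar X$ has dimension $\dim X$, and $f^*(1)\in X\ot\bar X$. The Moore--Penrose inverse $z'$ lies in the $*$-algebra generated by $z$. The morphism $e'=e(z'\ot1)|_{\bar X\ot X}$ satisfies $(e'\ot1)(1\ot f^*)=1_{\bar X}$. As the dimensions agree, also $(1\ot e')(f^*\ot1)=1_X$. Thus $\bar X$ is a conjugate of $X$.

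For a filtration preserving action the elements of $\cT_A$ are clearly intertwiners. Conversely, let $G$ be given by Theorem \ref{thm:TK}, and define $\alpha_A$ on each $A_i$ by the representation $U$. The relations coming from the $m_{ij}^k$ are the blocks of $U(a\ot1)=\alpha_A(a)U$ for $a\in A_i$. Hence $\alpha_A$ extends to a unital $*$-homomorphism $A\to A\ot\mathrm C(G)$. It is an action because it restricts to a unitary representation on each $A_i$.
\end{proof}

For a finite-dimensional subspace $E\subset A$ with projection $p_E$, define the bounded operator
\[
 m_E\colon H_A\ot H_A\to H_A,\qquad m_E(\xi\ot\eta)=(p_E\xi)\eta .
\]
If $E$ is $U$-invariant, then $\alpha_A(E)\subset E\odot\Pol(G_A)$, since $A\to H_A$ is injective. In that case $m_E$ is an intertwiner.

\section{Twisted products and their quantum symmetries}\label{sec:tw}

From now on $\widetilde A$ and $\widetilde B$ are orthogonal filtrations. The objects attached to $\widetilde B$ that correspond to $p_i$ and $U$ are denoted by $q_j$ and $W$.

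\begin{definition}
A \emph{twisted product} of $(A,\tau_A)$ and $(B,\tau_B)$ is a $\Cst$-algebra $C$ containing $A$ and $B$ unitally, with a faithful state $\tau$ extending $\tau_A$ and $\tau_B$, such that:
\begin{enumerate}
\item $AB$ is dense in $C$;
\item there are $\tau$-preserving conditional expectations $E_A\colon C\to A$ and $E_B\colon C\to B$ with $E_A(B)=\bc1=E_B(A)$.
\end{enumerate}
\end{definition}

This definition is symmetric in $A$ and $B$ and does not involve the filtrations. Applying $E_B$ gives $\tau(b^*a^*a'b')=\tau_A(a^*a')\tau_B(b^*b')$. So $\widetilde C=(C,\tau,\{A_iB_j\})$ is an orthogonal filtration, and multiplication defines unitaries
\[
 J\colon H_A\ot H_B\to H_C,\qquad J'\colon H_B\ot H_A\to H_C .
\]
We call $R=J'^*J$ the \emph{twist}. It determines $C$, because $J^*aJ=a\ot1$ and $J^*bJ=R^*(b\ot1)R$.

\begin{proposition}\label{prop:MRW}
Let locally compact quantum groups $G$ and $H$ act on $A$ and $B$, preserving $\tau_A$ and $\tau_B$, and let $V$ be a bicharacter of $\hat G$ and $\hat H$. Then the algebra $A\boxtimes_VB$ of \cite{MRW} is a twisted product. If $G$ and $H$ are compact, its twist is $c_{H_A,H_B}$.
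\end{proposition}

\begin{proof}
The algebra is the closure of $j_A(A)j_B(B)$ in the multiplier algebra of $A\ot B\ot\mathbb K(\mathcal H)$. Here $j_A$ is the action on $A$, followed by a representation of $\mathrm C_0(G)$ on $\mathcal H$ and placed in legs $1,3$; the map $j_B$ is defined likewise in legs $2,3$. Slicing the first leg with $\tau_A$ is faithful, completely positive and $j_B(B)$-bimodular, and sends $j_A(a)$ to $\tau_A(a)1$. This gives a faithful $E_B$. We obtain $E_A$ in the same way, and put $\tau=\tau_AE_A=\tau_BE_B$.

In the compact case put $c=c_{H_A,H_B}$. By \cite[Theorems 4.1 and 4.2]{MRW}, the formulas $a\mapsto a\ot1$ and $b\mapsto c^*(b\ot1)c$ represent $A\boxtimes_VB$ faithfully. The unitary $c$ flips $\xi\ot\eta$ if either vector is invariant. So $ab$ and $ba$ send $1\ot1$ to $a\ot b$ and $c^*(b\ot a)$, whence $R=c$.
\end{proof}

By a \emph{block} of an operator we mean its compression to given tensor products of filtration subspaces.

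\begin{theorem}\label{thm:fact}
Let $C$ be any twisted product and $Q=\QISO(\widetilde C)$.
\begin{enumerate}
\item $Q$ is given by Theorem \ref{thm:TK} applied to $\cT_A$, $\cT_B$ and the blocks of $R$. In other words, $\Pol(Q)$ is the quotient of $\Pol(G_A)*\Pol(G_B)$ by the $*$-ideal generated by the blocks of the relation
\begin{equation}\label{eq:RTT}
 R_{12}U_{13}W_{23}=W_{13}U_{23}R_{12}.
\end{equation}
\item The images $\cK$ and $\cL$ of the canonical maps $\rho\colon\Pol(G_A)\to\Pol(Q)$ and $\theta\colon\Pol(G_B)\to\Pol(Q)$ form a factorization of $Q$. Hence $\Pol(Q)\cong\cK\ot_{\cK\cap\cL}\cL$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) A filtration preserving action on $C$ preserves $A_i=A_iB_0$ and $B_j=A_0B_j$. It therefore restricts to filtration preserving actions on $A$ and $B$, which determine it. By multiplicativity $J$ and $J'$ are intertwiners, and hence so is $R$.

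Conversely, consider the quantum group defined in the statement and its representation
\[
 T=J\,U_{13}W_{23}\,J^*=J'\,W_{13}U_{23}\,J'^*
\]
on $H_C$. By Lemma \ref{lem:pres}, the first expression gives $T(a\ot1)T^*=(\mathrm{id}\ot\rho)\alpha_A(a)$ and the second gives $T(b\ot1)T^*=(\mathrm{id}\ot\theta)\alpha_B(b)$. So conjugation by $T$ is an action on $C$, which restricts on $A_iB_j$ to the representation $A_i\ot B_j$. By the first paragraph it is universal.

(2) Every irreducible representation of $Q$ occurs in a tensor product of copies of $H_A$ and $H_B$. Repeated use of $R$ identifies this product with some $H_A^{\ot n}\ot H_B^{\ot p}$, which is a direct sum of finite-dimensional representations with coefficients in $\cK\cL$. Now apply Lemma \ref{lem:amalg}.
\end{proof}

\section{Double cross products and Drinfeld doubles}\label{sec:crit}

Relation \eqref{eq:RTT} may force $\rho$ and $\theta$ to have kernels or overlapping images. We now determine exactly when neither happens. Put $\cE_A=\End_{G_A}(H_A)$ and $\cE_B=\End_{G_B}(H_B)$.

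\begin{theorem}\label{thm:norm}
For a twisted product $C$ the following are equivalent.
\begin{enumerate}
\item The map $x\ot y\mapsto\rho(x)\theta(y)$ is a bijection $\Pol(G_A)\odot\Pol(G_B)\to\Pol(Q)$, so that $\Pol(Q)=\Pol(G_A)\bowtie\Pol(G_B)$.
\item $R(\cE_A\vt\cE_B)R^*=\cE_B\vt\cE_A$.
\item There are von Neumann algebras $M_A\subset\cE_A$ and $M_B\subset\cE_B$, containing all $p_i$ and all $q_j$ respectively, such that $R(M_A\vt M_B)R^*=M_B\vt M_A$.
\end{enumerate}
\end{theorem}

Condition (3) can often be checked without knowing $G_A$ or $G_B$. For instance, it holds for the algebras generated by the $p_i$ and the $q_j$ whenever the families $\{A_iB_j\}$ and $\{B_jA_i\}$ agree up to relabelling.

We prepare the proof with a lemma. Let
\[
 R_n=R_{12}R_{23}\cdots R_{n,n+1}\colon H_A^{\ot n}\ot H_B\to H_B\ot H_A^{\ot n}.
\]
The direct product $G_A\times G_B$ acts on each tensor product of copies of $H_A$ and $H_B$, each factor acting on its own legs.

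\begin{lemma}\label{lem:pass}
Assume \textup{(3)}. For $\zeta\in\Fix_{G_A}(H_A^{\ot n})$, the map $\eta\mapsto R_n(\zeta\ot\eta)$ on $H_B$ is a $G_A\times G_B$-intertwiner.
\end{lemma}

\begin{proof}
Call $T\in\Mor_{G_A}(H_A^{\ot n},H_A^{\ot k})$ \emph{good} if
\[
 T^\dagger:=R_k(T\ot1)R_n^*\in M_B\vt\Mor_{G_A}(H_A^{\ot n},H_A^{\ot k}).
\]
Good operators are closed under linear combinations, composition, adjoints and ultraweak limits. They are also closed under tensoring with $1_{H_A}$, by (3) and the identities
\begin{equation}\label{eq:dag}
 (T\ot1)^\dagger=T^\dagger\ot1,\qquad(1\ot T)^\dagger=R_{12}(1\ot T^\dagger)R_{12}^* .
\end{equation}
The $p_i$ are good by (3), and the unit map is good since $R(1\ot\eta)=\eta\ot1$.

We show that $m_{A_i}$ is good. If $(b_s)$ is an orthonormal basis of $B_l$, then
\[
 (q_l\ot1)J'^*c=\sum_sb_s\ot E_A(b_s^*c),\qquad c\in C .
\]
Fix $j,l$ and put $S=(q_l\ot1)R(p_i\ot q_j)$, so that $SR^*\in M_B\vt M_A$. By the last formula, the smallest subspace $E$ such that $H_B\ot E$ contains the range of $SR^*$ is $E=E_A(B_l^*A_iB_j)$. This is a finite-dimensional subspace of $A$. It is $M_A'$-invariant, so $p_E\in M_A$ and $m_E$ is an intertwiner. Moreover,
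\[
 (q_l\ot1)R(m_{A_i}\ot1)R_{23}^*(1\ot q_j\ot1)=(1\ot m_E)(S\ot1).
\]
Indeed, both sides vanish on the orthogonal complement of $A_i\ot B_j\ot H_A$. For $a\in A_i$, $b\in B_j$ and $a'\in A$, both send $a\ot b\ot a'$ to
\[
 (q_l\ot1)J'^*(aba')=\sum_sb_s\ot E_A(b_s^*ab)a'.
\]
Multiply on the right by $R_{12}^*$ and sum over $j$ and $l$ in increasing finite sets. This exhibits $m_{A_i}^\dagger$ as a bounded strong limit of elements of $M_B\vt\Mor_{G_A}(H_A^{\ot2},H_A)$.

Thus all of $\cT_A$ is good. By Lemma \ref{lem:pres}, each $(p_{i_1}\ot\dots\ot p_{i_n})\zeta$ is good as an operator on $\bc$, and hence so is $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norm}]
Since $R$ is a $Q$-intertwiner, (1) implies (2) by \eqref{eq:end}. Clearly (2) implies (3). Assume (3).

For a word $w$ in the letters $A,B$, let $H_w$ be the corresponding tensor product and put $F_w^0=\Fix_{G_A\times G_B}(H_w)$. Applying $R^*$ to adjacent legs $BA$ until none is left gives a unitary $\sigma_w\colon H_w\to H_{A^nB^p}$. Two different available moves involve disjoint legs and commute, so $\sigma_w$ does not depend on the order of the moves. Put $F_w=\sigma_w^*F^0_{A^nB^p}$. The family $(F_w)$ is preserved by $R^{\pm1}$ applied to adjacent legs.

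We claim that
\begin{equation}\label{eq:nested}
 F_w=F_w^0\quad\text{for } w=B^rA^nB^{p-r}\text{ and for }w=A^rB^pA^{n-r}.
\end{equation}
For $w=B^rA^nB^{p-r}$, the space $F_w^0$ is the closed span of the vectors obtained by inserting some $\zeta\in\Fix_{G_A}(H_A^{\ot n})$ after the $r$-th leg of a vector in $\Fix_{G_B}(H_B^{\ot p})$. By Lemma \ref{lem:pass}, the unitaries $1\ot R_n\ot1$ therefore restrict to isometries
\[
 F^0_{A^nB^p}\to F^0_{BA^nB^{p-1}}\to\dots\to F^0_{B^pA^n}.
\]
Exchanging $A$ and $B$ gives isometries
\[
 F^0_{B^pA^n}\to F^0_{AB^pA^{n-1}}\to\dots\to F^0_{A^nB^p}.
\]
The two composites are restrictions of $\sigma_{B^pA^n}^*$ and $\sigma_{B^pA^n}$. Hence every arrow is onto, which proves \eqref{eq:nested}.

Next let $T\in\Mor_{G_A}(H_A^{\ot n},H_A^{\ot k})$. Then $1_v\ot T\ot1_{v'}$ maps $F_{vA^nv'}$ into $F_{vA^kv'}$. Indeed, moves inside $v$ and $v'$ commute with this operator, so we may assume that $v=B^rA^s$ and $v'=A^{s'}B^{r'}$, and then \eqref{eq:nested} applies. The same holds for $G_B$-intertwiners.

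By Theorems \ref{thm:fact}(1) and \ref{thm:TK}, $\Fix_Q(H_w)$ is the closed span of vectors obtained from $1\in\bc=F_\emptyset$ by these operators and by $R^{\pm1}$. So $\Fix_Q(H_w)\subset F_w$. For $w=A^nB^p$ the reverse inclusion is obvious, and we get
\[
 \Fix_Q(H_A^{\ot n}\ot H_B^{\ot p})=\Fix_{G_A}(H_A^{\ot n})\ot\Fix_{G_B}(H_B^{\ot p}).
\]
The Haar state applied to a representation is the projection onto its invariant vectors. Therefore
\[
 h_Q(\rho(x)\theta(y))=h_{G_A}(x)\,h_{G_B}(y),\qquad x\in\Pol(G_A),\ y\in\Pol(G_B).
\]
By faithfulness of Haar states, $\rho$ and $\theta$ are injective. If $z=\rho(x)=\theta(y)$ and $h_Q(z)=0$, then $h_Q(z^*z)=h_{G_A}(x^*)h_{G_B}(y)=0$. So $\cK\cap\cL=\bc1$, and (1) follows from Theorem \ref{thm:fact}(2).
\end{proof}

For a bicharacter $V$ of $\hat G_A$ and $\hat G_B$, write $R_V=c_{H_A,H_B}$. We say that $Q$ \emph{is} $\DV$ if there is an isomorphism between them compatible with the maps from $\Pol(G_A)$ and $\Pol(G_B)$. Part (2) below is in the spirit of Tambara's algebraic description of twisting maps through universal coacting bialgebras \cite{Tambara}.

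\begin{theorem}\label{thm:drin}
Let $C$ be a twisted product.
\begin{enumerate}
\item $Q$ is $\DV$ if and only if $R_V^*R\in\cE_A\vt\cE_B$.
\item We have $A_iB_j=B_jA_i$ for all $i,j$ if and only if $R=R_V$ for some $V$. In that case $V$ is unique, $C\cong A\boxtimes_VB$, and $Q$ is $\DV$.
\item If $U$ and $W$ are multiplicity free, then $Q$ is $\DV$ for some $V$ if and only if $A_iB_j=B_jA_i$ for all $i,j$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By \eqref{eq:end}, the condition says that $R$ is a $\DV$-intertwiner, so it is necessary. If it holds, Theorem \ref{thm:fact} gives maps
\[
 \Pol(G_A)\odot\Pol(G_B)\to\Pol(Q)\to\Pol(\DV).
\]
The first is onto and the composite is bijective, so the second is an isomorphism.

(2) By naturality $R_V$ maps $A_i\ot B_j$ onto $B_j\ot A_i$. Conversely, suppose that $R$ does so. For $a\in A_i$, $a'\in A_k$ and $b\in B_j$, rewriting $aa'b$ as an element of $B_jA$ in one step or in two gives
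\[
 R(m_{A_i}\ot1)=(1\ot m_{A_i})R_2 .
\]
Thus $T^\dagger=1\ot T$ for $T\in\cT_A$, and by \eqref{eq:dag} for all $T\in\langle\cT_A\rangle$. The symmetric statement holds for $\langle\cT_B\rangle$.

Let $X$ be a tensor product of spaces $A_i$, and $Y$ one of spaces $B_j$. Iterating $R$ gives unitaries $c_{X,Y}$ that satisfy \eqref{eq:hex}. They are natural by the above and Lemma \ref{lem:pres}. So they extend uniquely to subobjects and direct sums, that is, to all representations. This defines $V$, and \eqref{eq:hex} shows that there is no other choice. The remaining claims follow from Proposition \ref{prop:MRW} and (1).

(3) Here $\cE_A\vt\cE_B$ is commutative. If it contains $R_V^*R$, then $R_V^*R$ commutes with each $p_i\ot q_j$, so $R(A_i\ot B_j)=B_j\ot A_i$. The converse is (2).
\end{proof}

If $A$ and $B$ are finite-dimensional, (2) applies to the filtrations $\{\bc1,\ker\tau_A\}$ and $\{\bc1,\ker\tau_B\}$. So every finite-dimensional twisted product is a twisted tensor product in the sense of \cite{MRW}.

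\section{Every factorization occurs}\label{sec:real}

The goal of this section is the converse of Theorem \ref{thm:fact}(2).

\begin{theorem}\label{thm:real}
Let $\cK=\Pol(K)$, $\cL=\Pol(L)$ be a factorization of a compact quantum group $Q$. There are orthogonal filtrations $\widetilde A$, $\widetilde B$ and a twisted product $C$ such that
\[
 \QISO(\widetilde A)=K,\qquad\QISO(\widetilde B)=L,\qquad\QISO(\widetilde C)=Q,
\]
with $\rho$ and $\theta$ the given inclusions.
\end{theorem}

We first build an equivariant biunitary by successive enlargements; this is a linear analogue of completing a square complex (compare \cite{Wise}). We then apply Shlyakhtenko's free Araki--Woods construction \cite{Shl}, which Vaes \cite{Vaes} used to produce quantum group actions. Put $\cN=\cK\cap\cL=\Pol(N)$.

\subsection{An equivariant biunitary}

For a finite-dimensional representation $X$, choose a standard solution $(r,\bar r)$ of the conjugate equations. On $\cX=X\oplus\bar X$ we get an invariant bilinear form $\epsilon=r^*+\bar r^*$ with
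\[
 (\epsilon\ot1)(1\ot\epsilon^*)=1=(1\ot\epsilon)(\epsilon^*\ot1).
\]
For direct sums we always use the direct sums of the chosen solutions.

\begin{lemma}\label{lem:biun}
There are countable algebraic direct sums $X$ and $Y$ of finite-dimensional representations of $K$ and $L$, with the following properties. Put $\cX=X\oplus\bar X$ and $\cY=Y\oplus\bar Y$.
\begin{enumerate}
\item There is a bijective isometric $Q$-intertwiner $R\colon\cX\odot\cY\to\cY\odot\cX$ with
\begin{equation}\label{eq:caps}
 (1\ot\epsilon)R_{12}R_{23}=\epsilon\ot1,\qquad(\epsilon\ot1)R_{23}R_{12}=1\ot\epsilon
\end{equation}
on $\cX\odot\cX\odot\cY$ and $\cX\odot\cY\odot\cY$ respectively.
\item Each irreducible representation of $K$, respectively $L$, appears infinitely often among the summands of $X$, respectively $Y$.
\item For each irreducible representation $Z$ of $N$, both $X$ and $Y$ have summands $Z$ and $\bc$ such that the corresponding component $Z\ot\bc\to Z\ot\bc$ of $R$ is a nonzero scalar.
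\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be finite-dimensional for now. For $t\in\Mor_Q(\cX\ot\cY,\cY\ot\cX)$ define two elements of the same space by
\[
 t^h=(\epsilon\ot1\ot1)(1\ot t^*\ot1)(1\ot1\ot\epsilon^*),\qquad
 t^v=(1\ot1\ot\epsilon)(1\ot t^*\ot1)(\epsilon^*\ot1\ot1).
\]
By the conjugate equations, $h$ and $v$ are involutions and
\begin{equation}\label{eq:hv}
 (1\ot\epsilon)(t^h\ot1)=(\epsilon\ot1)(1\ot t^*),\qquad(\epsilon\ot1)(1\ot t^v)=(1\ot\epsilon)(t^*\ot1).
\end{equation}
The maps $t^{hv}$ and $t^{vh}$ are the two categorical transposes of $t$. For standard solutions these coincide, and transposition reverses products and commutes with adjoints \cite[Section 2.2]{NT}. In particular it is isometric. If $t\colon X_1\ot Y_1\to Y_2\ot X_2$ acts between summands, then
\begin{equation}\label{eq:blocks}
 t^h\colon\bar X_1\ot Y_2\to Y_1\ot\bar X_2,\qquad t^v\colon X_2\ot\bar Y_1\to\bar Y_2\ot X_1 .
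\end{equation}

Call $(X,Y,u)$ \emph{admissible} if $u\in\Mor_Q(X\ot Y,Y\ot X)$ and both $u$ and $u^h$ are contractions. The four terms of $R_u=u+u^h+u^v+u^{hv}$ have orthogonal domains and orthogonal ranges. So $R_u$ is a contraction fixed by $h$ and $v$. An \emph{extension} is an admissible triple $(X\oplus X',Y\oplus Y',u')$ such that $u'$ compresses to $u$. Then $R_{u'}$ compresses to $R_u$.

We claim that there is an extension for which $u'$ is isometric on $X\ot Y$. Since $\Pol(Q)=\cL\cK$, the representation $X\ot Y$ embeds isometrically in $Y_0\ot X_0$ for some finite-dimensional representations $Y_0$ of $L$ and $X_0$ of $K$. Composing the embedding with $(1-u^*u)^{1/2}$ gives $t_0$ with $t_0^*t_0=1-u^*u$. Adjoin $d$ new copies $X_k$, $Y_k$ of $X_0$, $Y_0$, let $t_k\colon X\ot Y\to Y_k\ot X_k$ be the copies of $t_0$, and put
\[
 u'=u+d^{-1/2}(t_1+\dots+t_d).
\]
This operator is isometric on $X\ot Y$ and zero on its complement. By \eqref{eq:blocks}, the operators $u^h,t_1^h,\dots,t_d^h$ have orthogonal domains and orthogonal ranges. Hence
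\[
 \|u'^h\|=\max\{\|u^h\|,\,d^{-1/2}\|t_0^h\|\}\le1
\]
for large $d$, which proves the claim.

Interchanging $X$ with $\bar X$, or $Y$ with $\bar Y$, permutes the four terms of $R_u$. If a compression of a contraction is isometric on a subspace, then the contraction agrees with it there. So four applications of the claim give an extension for which $R_{u'}$ is isometric on $\cX\ot\cY$. Transposing, we see that $R_{u'}^*$ is isometric on $\cY\ot\cX$. These two restrictions do not change under later extensions.

There is also a second kind of extension. We may adjoin any summands to $X$ and $Y$ and extend $u$ by zero. If new summands $Z$ and $\bc$ are adjoined to both, we may moreover add to $u$ a small nonzero scalar $Z\ot\bc\to Z\ot\bc$. By \eqref{eq:blocks} the result is still admissible.

Start from $X=Y=0$ and alternate the two kinds of extension, using the second to ensure (2) and (3). On each vector the operators $R_u$ and $R_u^*$ are eventually constant. Their limits are mutually adjoint isometries of the algebraic tensor products, hence mutually inverse. Finally \eqref{eq:hv}, with $t=t^h=t^v=R_u$, passes to the limit and gives \eqref{eq:caps}.
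\end{proof}

\subsection{The algebras and their filtrations}

Take $\cX$, $\cY$ and $R$ from Lemma \ref{lem:biun}. Define an antilinear map $\sharp$ on $\cX$ by $\langle\xi^\sharp,\eta\rangle=\epsilon(\xi\ot\eta)$. It is an involution by the conjugate equations. On the algebraic Fock space $\cA=\bigoplus_{n\ge0}\cX^{\odot n}$ put $s(\xi)=l(\xi)+l(\xi^\sharp)^*$, where $l(\xi)$ is the left creation operator. Then $s(\xi)^*=s(\xi^\sharp)$, and $s(\xi)$ commutes with the analogous operators that create and contract on the right.

Evaluation at the vacuum thus identifies the unital $*$-algebra generated by the $s(\xi)$ with $\cA$. The product is given by the Wick formula
\[
 (\xi_n\ot\dots\ot\xi_1)(\eta_1\ot\dots\ot\eta_m)=\sum_{k=0}^{\min(n,m)}\Bigl(\prod_{i\le k}\epsilon(\xi_i\ot\eta_i)\Bigr)\xi_n\ot\dots\ot\xi_{k+1}\ot\eta_{k+1}\ot\dots\ot\eta_m .
\]
Left and right multiplications are bounded. So the vacuum state $\tau_A$ is faithful on the norm closure $A$ of the left multiplications. The product is $K$-equivariant. Define $\cB$, $B$ and $\tau_B$ from $\cY$ in the same way.

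\begin{lemma}\label{lem:filt}
There is an orthogonal filtration of $(A,\tau_A)$ whose quantum symmetry group is $K$, with its natural representation on the Fock space. The same holds for $B$ and $L$.
\end{lemma}

\begin{proof}
Call a tensor product of summands of $\cX$ a \emph{word}, so that $\cA$ is the orthogonal sum of the words. Choose finite-dimensional $K$-invariant subspaces $E_1,E_2,\ldots\subset\cA$ such that, for every finite sum $D$ of words, the projections onto those $E_k$ lying in $D$ span $\End_K(D)$. Let $D_k\supset E_k$ be a finite sum of words. Choose unit vectors $\zeta_k$ spanning distinct trivial summands of $X$, such that the summand $\bc\zeta_k^\sharp$ of $\bar X$ occurs in no word of $D_k$.

Start with the decomposition of $\cA$ into words. For each $k$, replace the words making up $\zeta_k\ot\zeta_k\ot D_k$ by the two spaces
\[
 \zeta_k\ot\zeta_k\ot E_k\qquad\text{and}\qquad\zeta_k\ot\zeta_k\ot(D_k\ominus E_k).
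\]
The result is an orthogonal filtration by $K$-invariant subspaces. Lemma \ref{lem:pres} gives a Hopf $*$-homomorphism $\pi\colon\Pol(G_A)\to\cK$, which is onto by Lemma \ref{lem:biun}(2).

The line $\bc\zeta_k^\sharp$ is a filtration subspace, and the closed span $P_k$ of the words beginning with $\zeta_k^\sharp$ is a sum of filtration subspaces. For $\xi\in E_k$ the Wick formula gives
\[
 s(\zeta_k^\sharp)^2(\zeta_k\ot\zeta_k\ot\xi)\in\xi+P_k,\qquad\xi\perp P_k .
\]
Products of filtration subspaces are $G_A$-invariant, so $E_k$ is $G_A$-invariant. Hence each $D$ is $G_A$-invariant and $\End_{G_A}(D)=\End_K(D)$.

Multiplication followed by projection identifies the tensor product of two words with their concatenation, $G_A$-equivariantly. Therefore every irreducible representation of $G_A$ occurs in a word. Restriction to $K$ thus preserves irreducibility and inequivalence, which means that $\pi$ is injective.
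\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Moving all letters of $\cX$ past all letters of $\cY$ by means of $R$ defines a bijective isometric $Q$-intertwiner $\widetilde R\colon\cA\odot\cB\to\cB\odot\cA$. It is the flip when either entry is $1$. By \eqref{eq:caps} and the Wick formula, the products $m$ of $\cA$ and $\cB$ satisfy
\[
 \widetilde R(m\ot1)=(1\ot m)\widetilde R_{12}\widetilde R_{23},\qquad\widetilde R(1\ot m)=(m\ot1)\widetilde R_{23}\widetilde R_{12}.
\]
These identities make $(m\ot m)\widetilde R_{23}$ an associative product on $\mathcal C=\cB\odot\cA$ \cite{CSV}, in which $ba=b\ot a$ and $ab=\widetilde R(a\ot b)$.

Multiplication identifies $\mathcal C$ isometrically with both $\cA\odot\cB$ and $\cB\odot\cA$. Each left or right multiplication by an element of $\cA$ or $\cB$ acts on a single leg in one of these two pictures. So all multiplications are bounded, and the left ones extend to faithful $*$-representations of $A$ and $B$. Let $C$ be the norm closure of the left multiplications. The vector $1$ is cyclic for the commutant of $C$, so its vector state $\tau$ is faithful. The projection $e$ onto the closure of $\cA$ commutes with $A$, by the first picture, and $ebe=\tau_B(b)e$, by the second. Compression by $e$ therefore gives $E_A$, and $E_B$ is obtained symmetrically. Thus $C$ is a twisted product with twist $\widetilde R$.

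Equip $A$ and $B$ with the filtrations of Lemma \ref{lem:filt}, and let $Q'=\QISO(\widetilde C)$. By Theorem \ref{thm:fact}(1) there is a Hopf $*$-homomorphism $\Pol(Q')\to\Pol(Q)$ whose composites with $\rho$ and $\theta$ are the inclusions. The components in Lemma \ref{lem:biun}(3) are $Q'$-intertwiners, which says that $\rho=\theta$ on $\cN$. We get maps
\[
 \cK\ot_\cN\cL\to\Pol(Q')\to\Pol(Q).
\]
The first is onto by Theorem \ref{thm:fact}(2), and the composite is bijective by Lemma \ref{lem:amalg}. Hence $Q'=Q$.
\end{proof}

\section{Reduced crossed products}\label{sec:cross}

\subsection{The quantum symmetry group for an arbitrary action}

Let $\Gamma$ be a countable group with a proper length function $\ell$ vanishing only at the neutral element. Filter $B=\Cst_r(\Gamma)$ by $B_n=\operatorname{span}\{\lambda_g:\ell(g)=n\}$. Let $\beta$ be an action of $\Gamma$ on $A$, and give $C=A\rtimes_{\beta,r}\Gamma$ the state $\tau=\tau_A\circ E_A$. For $a\in A_i$ we have $\langle\lambda_g,a\lambda_g\rangle=\tau_A(\beta_g^{-1}(a))$. So $\{A_iB_j\}$ can be orthogonal only if $\beta$ preserves $\tau_A$. We assume this and nothing else; then $C$ is a twisted product.

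Let $u_g$ be the unitary on $H_A$ extending $\beta_g$, and write $\alpha_B(\lambda_g)=\sum_h\lambda_h\ot w_{hg}$. Then $w_{hg}^*=w_{h^{-1}g^{-1}}$, and $w_{hg}=0$ unless $\ell(h)=\ell(g)$. The twist is $R(\xi\ot\lambda_g)=\lambda_g\ot u_g^*\xi$. We abbreviate $u_g\ot1$ to $u_g$, $1\ot w_{hg}$ to $w_{hg}$, and so on. By Theorem \ref{thm:fact}, the algebra $\Pol(Q)$ is the quotient of $\Pol(G_A)*\Pol(G_B)$ by the blocks of
\begin{equation}\label{eq:cr}
 u_hw_{hg}U=Uu_gw_{hg},\qquad w_{hg}Uu_g^*=u_h^*Uw_{hg}\qquad(h,g\in\Gamma).
\end{equation}
These say that $R^*$ and $R$ are intertwiners.

Let $\Gamma_0=\{g:\beta_g(A_i)=A_i\text{ for all }i\}$, and let $\Omega=\Gamma/\Gamma_0$, with base point $o$. For $x=go$ put $p_i^x=u_gp_iu_g^*$. Distinct points $x$ give distinct sequences $(p_i^x)_i$, so $\Omega$ is the set of translates of the filtration. Let $S$ be the profinite group of permutations of $\Omega$ that preserve each of the finite sets $\Omega_n=\{go:\ell(g)=n\}$. The algebra $\Pol(S)$ is generated by the projections $z_{yx}(\sigma)=\delta_{y,\sigma x}$. We define three algebras in turn.

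\smallskip
(a) Take the quotient $\mathcal G$ of the $*$-algebra $\Pol(G_A)\odot\Pol(S)$ by the blocks of
\begin{equation}\label{eq:S1}
 p_i^yUz_{yx}=Up_i^xz_{yx}\qquad(x,y\in\Omega,\ i\ge0).
\end{equation}
Let $\cS$ be the image of $\Pol(S)$ in $\mathcal G$.

(b) Let $\cL$ be the quotient of the $*$-algebra $\Pol(G_B)*\cS$ by
\begin{equation}\label{eq:S2}
 w_{hg}z_{yx}=z_{hy,gx}w_{hg}\qquad(x,y\in\Omega,\ h,g\in\Gamma).
\end{equation}
Let $\cN$ be the image of $\cS$ in $\cL$.

(c) Let $\cK=\mathcal G/I\mathcal G$, where $I$ is the kernel of $\cS\to\cN$.
\smallskip

Thus $\mathcal G$ describes the symmetries of $A$ that permute the translated filtrations, and $\cL$ the symmetries of $B$ that are compatible with such a permutation. Relation \eqref{eq:S1} says that $\bigoplus_xp_i^x$ is an intertwiner on $H_A\ot\ell^2(\Omega)$. Relation \eqref{eq:S2} says the same of $\lambda_g\ot\delta_x\mapsto\delta_{gx}\ot\lambda_g$. Hence $\cK=\Pol(K)$, $\cL=\Pol(L)$ and $\cN=\Pol(N)$, where $N$ is a closed subgroup of $S$. Any finitely many elements of $I$ are fixed under multiplication by some projection in $I$. So $I\mathcal G\cap\cS=I$, and $\cN$ is a central subalgebra of $\cK$.

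\begin{theorem}\label{thm:cross}
For every $\tau_A$-preserving action $\beta$, the maps $\rho$ and $\theta$ induce isomorphisms of $\cK$ and $\cL$ onto their images, and these images intersect in $\cN$. Thus
\[
 \Pol(Q)\cong\Pol(K)\ot_{\Pol(N)}\Pol(L),\qquad w_{hg}U=(u_h^*Uu_g)\,w_{hg},
\]
where $N$ is a classical profinite group and $\Pol(N)$ is central in $\Pol(K)$.
\end{theorem}

\begin{proof}
Summing \eqref{eq:S1} over $x$ gives
\begin{equation}\label{eq:z}
 U^*p_i^yU=\sum_xp_i^xz_{yx},
\end{equation}
a finite sum over orthogonal projections. The matrix entries of the $p_i^x$ separate the points $x$. So the $z_{yx}$ lie in the unital $*$-algebra generated by the entries of $U$, and $\Pol(G_A)\to\cK$ is onto.

In $\cL$ we have $z_{oo}=1$, so $w_{hg}=z_{ho,go}w_{hg}$ by \eqref{eq:S2}. Multiplying $\sum_gw_{hg}w_{hg}^*=1$ by $z_{ho,x}$ gives $z_{ho,x}=\sum_{g\in x}w_{hg}w_{hg}^*$. So $\Pol(G_B)\to\cL$ is onto.

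\emph{Step 1: $\rho$ and $\theta$ factor through $\cK$ and $\cL$.} In $\Pol(Q)$ put $s_{hg}=w_{hg}w_{hg}^*$. Unitarity of $W$ and $w_{hg}^*=w_{h^{-1}g^{-1}}$ give $\sum_gs_{hg}=1=\sum_hs_{hg}$. Using \eqref{eq:cr} for $(h,g)$ and $(h^{-1},g^{-1})$, together with $p_iU=Up_i$, we find
\[
 s_{hg}U=Us_{hg},\qquad p_i^{ho}Us_{hg}=Up_i^{go}s_{hg}.
\]
So $d=s_{hg}s_{h'g'}$ satisfies $(p_i^{ho}-p_i^{h'o})Ud=U(p_i^{go}-p_i^{g'o})d$ for all $i$, and commutes with $U$. Hence $d=0$ if exactly one of the equalities $ho=h'o$ and $go=g'o$ holds.

For $h\in y$ and $g\in x$, put $z'=\sum_{g'\in x}s_{hg'}$ and $z''=\sum_{h'\in y}s_{h'g}$. By what we have just shown, $z'=z'z''=z''$. This common value is therefore a projection $z_{yx}$ depending only on $y$ and $x$. The matrix $(z_{yx})$ has row and column sums $1$, and $z_{yx}=0$ unless $x$ and $y$ lie in the same sets $\Omega_n$. Its entries commute with $U$ and satisfy \eqref{eq:S1}, hence \eqref{eq:z}. As before they lie in the algebra generated by the entries of $U$, so they commute with each other. We obtain a $*$-homomorphism $\mathcal G\to\Pol(Q)$.

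By \eqref{eq:cr} we have $u_gw_{hg}U^*p_i^yU=U^*p_i^{hy}Uu_gw_{hg}$. With \eqref{eq:z} this becomes
\[
 \sum_xp_i^{gx}w_{hg}z_{yx}=\sum_xp_i^{gx}z_{hy,gx}w_{hg}.
\]
Multiplying by $z_{hy,gx'}$ on the left and by $z_{yx}$ on the right shows that $z_{hy,gx'}w_{hg}z_{yx}=0$ for $x\ne x'$. This gives \eqref{eq:S2}. We obtain $\cL\to\Pol(Q)$, and then $\cK\to\Pol(Q)$, agreeing on $\cN$. By Theorem \ref{thm:fact}(2), multiplication is a surjection
\[
 \mu\colon\mathcal V:=\cK\ot_\cN\cL\to\Pol(Q).
\]

\emph{Step 2: $\mu$ is injective.} We make $\mathcal V$ a right $\Pol(Q)$-module. By Lemma \ref{lem:pres}, $\Pol(G_B)$ is defined by unitarity of $W$, the unit relation, and $\sum_{hh'=t}w_{hg}w_{h'g'}=w_{t,gg'}$. Hence $\cL=\bigoplus\cL_{h,g}$ is graded by $\Gamma\times\Gamma$, with $w_{hg}$ of degree $(h,g)$ and $\cN$ in the trivial degree. For $b\in\cL_{h,g}$, relation \eqref{eq:S2} gives $bz_{yx}=z_{hy,gx}b$. In particular
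\begin{equation}\label{eq:supp}
 b=z_{ho,go}b\qquad(b\in\cL_{h,g}).
\end{equation}

Now regard $U$ as a representation of $K$, with action $\alpha$ on $A$. Summing \eqref{eq:S1} over $y$ shows that the finite-dimensional space $\sum_{\ell(g)=n}\beta_g(A_i)$ is invariant. So the blocks of
\[
 U^{h,g}=u_h^*Uu_g\,z_{ho,go}
\]
have entries in $z_{ho,go}\cK$. By \eqref{eq:S1}, $U^{h,g}$ commutes with all $p_i$. Its diagonal blocks are unitary over $z_{ho,go}\cK$, and they are the matrices of the homomorphism $z_{ho,go}(\beta_h^{-1}\ot\mathrm{id})\alpha\beta_g$ on the spaces $A_i$. Lemma \ref{lem:pres} yields a unital homomorphism $\phi_{h,g}\colon\Pol(G_A)\to z_{ho,go}\cK$ sending $U$ to $U^{h,g}$.

Let $\Pol(G_B)$ act on $\mathcal V$ by right multiplication on $\cL$. For $f\in\Pol(G_A)$ put
\[
 (k\ot b)\cdot f=k\,\phi_{h,g}(f)\ot b\qquad(k\in\cK,\ b\in\cL_{h,g}).
\]
This is well defined because $\cN$ is central in $\cK$, and it is unital by \eqref{eq:supp}.

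Apply the relations \eqref{eq:cr} for $(h',g')$ blockwise to $k\ot b$. By \eqref{eq:supp}, both $z_{ho,go}$ and $z_{hh'o,gg'o}$ fix $bw_{h'g'}$. So both sides of the first relation give the corresponding block of $k\,u_h^*Uu_{gg'}\ot bw_{h'g'}$. Both sides of the second give the corresponding block of $k\,u_{hh'}^*Uu_g\ot bw_{h'g'}$. Thus $\mathcal V$ is a right $\Pol(Q)$-module. Since $(1\ot1)\cdot\mu(v)=v$ for all $v\in\mathcal V$, the map $\mu$ is injective.

Finally, $\cN$ is a direct summand of both $\cK$ and $\cL$ as an $\cN$-bimodule: a complement is spanned by the coefficients of the irreducible representations not coming from $N$. Hence $\cK$ and $\cL$ embed in $\mathcal V$, with intersection $\cN$.
\end{proof}

If $\beta$ preserves the filtration, then $\Omega$ is a point, $K=G_A$ and $L=G_B$. This is the situation of \cite[Theorem 6.2]{BMRS}. More generally, we have the following.

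\begin{corollary}\label{cor:cross}
Suppose that $G_A$ preserves every $\beta_g(A_i)$, as happens when $\beta$ permutes the spaces $A_i$. Then $\Pol(Q)=\Pol(G_A)\bowtie\cL$, where $\cL$ is the quotient of $\Pol(G_B)$ by the relations
\begin{equation}\label{eq:L0}
 w_{hg}=0\quad\text{whenever $h$ and $g$ act differently on }\Omega .
\end{equation}
For a general $\beta$, the conditions of Theorem \ref{thm:norm} hold if and only if $G_A$ preserves every $\beta_g(A_i)$ and \eqref{eq:L0} already holds in $\Pol(G_B)$.
\end{corollary}

\begin{proof}
If $U$ commutes with every $p_i^x$, then \eqref{eq:S1} is equivalent to $z_{yx}=\delta_{yx}$. Once $z_{yx}=\delta_{yx}$, relation \eqref{eq:S1} says that $U$ commutes with every $p_i^x$, and \eqref{eq:S2} reduces to \eqref{eq:L0}. Both assertions now follow from Theorem \ref{thm:cross}.
\end{proof}

\subsection{Examples}

Group algebras below carry their standard word length filtrations. For $A=\Cst(\Z_n)$ with $n\ge5$, the quantum group $G_A$ is the dihedral group of order $2n$ \cite{BhS}.

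\begin{example}
Let $\Z_3$ act on $\Cst(\Z_9)$ through multiplication by $4$. This is the counterexample of \cite[Subsection 6.4]{BMRS}, where the bound $\dim\Pol(Q)\le54$ is obtained. The action permutes $A_1$, $A_4$ and $A_2$ cyclically, and $\Gamma_0$ is trivial. Corollary \ref{cor:cross} gives $\cL=\bc[\Z_3]$ and $\Pol(Q)=\Pol(G_A)\rtimes\Z_3$, of dimension exactly $54$.
\end{example}

\begin{example}
Let $\Z_2$ act on $\Cst(\Z_8)$ through multiplication by $3$. By Corollary \ref{cor:cross}, $Q$ is a double cross product of the full groups $G_A$ and $G_B=\Z_2$. The representations $A_1$ and $A_3$ of $G_A$ are inequivalent, so
\[
 A_1\ot B_1\cong B_1\ot A_3\not\cong B_1\ot A_1 .
\]
Any Drinfeld double $\DV$ of two classical compact groups has commutative fusion rules. So $Q$ is not isomorphic to one, even abstractly.
\end{example}

\begin{example}
Let $\Z$ act on $\Cst(\Z^2)$ through $(m,n)\mapsto(m+n,n)$, so that $C$ is the $\Cst$-algebra of the Heisenberg group. Here $\Omega=\Z$. The automorphism $\lambda_{(m,n)}\lambda_k\mapsto\lambda_{(m,-n)}\lambda_{-k}$ preserves $\widetilde C$. It defines a character of $\Pol(Q)$ with value $1$ on $z_{-1,1}$. So $N$ is nontrivial: amalgamation occurs already for crossed products by $\Z$.
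\end{example}

\begin{example}
Give $A=\bc^3$ the uniform state, with $A_1=\bc(1,2,-3)$ and $A_2=\bc(5,-4,-1)$. Three points have only classical quantum permutations \cite{Wang}, so $G_A$ is trivial. If $\Z_2$ acts by a transposition, then $Q=G_A\times G_B$ by Corollary \ref{cor:cross}, although the action does not preserve the filtration. So the multiplicity assumption in Theorem \ref{thm:drin}(3) cannot be dropped.
\end{example}

\subsection{Further perspectives}

Theorems \ref{thm:fact} and \ref{thm:real} describe exactly which quantum symmetry groups arise from twisted products. We do not claim that the algebras of Section \ref{sec:real} come from a bicharacter of locally compact quantum groups. Theorem \ref{thm:cross} shows that crossed products by discrete groups realize only profinite amalgams. Whether every factorization is realized within the class of \cite{MRW} is left open.

\end{document}
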